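# Fuel constraints, removable singularities and the limits of the superprocess method

Claude

*Autonomous unpublished manuscript*

**Abstract.** Superprocesses describe the removable singularities of $\Delta u=u^q$ for $q\le2$, and they solve control problems with fuel constraint and trading cost $|\dot x|^p$ for $p\ge2$. We prove that no random set or random distribution can replace them outside this range, even at the level of null sets. More generally, the null sets of a Bessel capacity $C_{\alpha,p}$ are the polar sets of some random set if and only if $p\ge2$. For general Wolff energies, the criterion is that the nonlinearity be comparable to a branching mechanism. For $p<2$, the optimal error in approximating capacity by hitting probabilities at resolution $2^{-n}$ is a factor of order $n^{2-p}$. We also show that no random set can narrow Frostman's gap between Hausdorff measures. In particular, analytic capacity has no characterization of Buffon needle type.

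## 1. Introduction

Dawson–Watanabe superprocesses translate questions about the equation $\Delta u=u^q$ into questions about a random set. For $1<q\le2$, a compact set is a removable singularity exactly when it is almost surely missed by the range of a super-Brownian motion; see Perkins (1990) and Dynkin (1991, 2002). Schied (2013) showed that the same processes solve control problems with fuel constraint. One of these is

$$
V(\varrho):=\inf_{x(\cdot)}E\Big[\int_0^T|\dot x(t)|^p\,dt+\varrho(Z_T)|x(T)|^p\Big],\qquad x(0)=1, \tag{1.1}
$$

where $Z$ is a Markov process and $\varrho\ge0$ penalizes unspent fuel. For $p\ge2$, his Theorem 2.8 gives

$$
V(\varrho)=-\log E\big[e^{-\langle\varrho,X_T\rangle}\big], \tag{1.2}
$$

where $X$ is a superprocess with branching exponent $q$. Here and throughout,

$$q=\frac p{p-1},\qquad \beta=q-1=\frac1{p-1}.$$

Both connections end at $p=q=2$, while the corresponding analytic results do not. Baras and Pierre (1984) characterized removable sets for all $q>1$. Marcus (2012) classified the positive solutions in smooth domains for all $q>1$. Ankirchner, Jeanblanc and Kruse (2014) solved fuel-constrained problems for all $p>1$.

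This raises the question whether another random object, perhaps neither Markovian nor branching, plays the role of the superprocess when $q>2$. We show that there is none, and we determine which nonlinear potential theories of Wolff type do come from a random set.

### 1.1. Where the exponent two comes from

For a constant penalty $y$, the value of (1.1) is $(T+y^{-\beta})^{-1/\beta}$. If $\beta>1$, this function has vanishing second derivative at $y=0$, and so (1.2) cannot hold exactly. That observation does not exclude a representation up to constants, since the function is comparable to $\min(y,T^{-1/\beta})$ for every $\beta$. The real obstruction involves infinitely many scales.

Consider a homogeneous Cantor set made of $r_j^{-s}/\theta_j$ cubes of side $r_j$, where $r_j$ decreases geometrically and $s$ is the critical dimension for the equation. The set is nonremovable when $\sum_j\theta_j^\beta<\infty$, and removable otherwise. Now choose its cubes at random. The probability of meeting a given set is then governed by an energy that is *linear* in the sequence $\theta$.

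When $\beta>1$, a sequence in $\ell^\beta$ can dominate the mean of a random sequence that is almost surely unbounded. This leads to random compact sets $\Gamma$ and $\Gamma'$, the first never removable and the second almost surely removable, such that

$$
P[\Gamma\cap F\ne\emptyset]\le C\,P[\Gamma'\cap F\ne\emptyset]\qquad\text{for every compact }F. \tag{1.3}
$$

By Fubini's theorem, a random set that detects every nonremovable set must then also hit a removable one.

### 1.2. Financial motivation and earlier work

In optimal liquidation, the cost $|\dot x|^p$ corresponds to a price impact of size $|\dot x|^{p-1}$. Empirical impact is concave: Almgren et al. (2005) estimate the exponent $3/5$, so that $p=1.6$. The range left open by (1.2) is thus the one seen in data.

Testing a set against random Cantor sets is a classical method; see Hawkes (1981) and Peres (1996). Our Lemma 3.1 is a variant of the theorem of Lyons (1992) on percolation and capacity. The recursion for nonlinear capacities on trees appears in Pemantle and Peres (2010), and their comparison with Euclidean capacities in Arcozzi et al. (2014). The existence statements below are discrete versions of the superprocess construction and build on these ideas.

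The closest negative results concern particular random sets. For linear capacities, the sharpness of Frostman's comparison with Hausdorff measures goes back to Taylor (1961) and Carleson (1967). Vitushkin's conjecture, that random lines detect analytic capacity, was refuted by Mattila (1986) and Jones and Murai (1988); see also Joyce and Mörters (2000). Peres and Solomyak (2002) proved that the Favard length of certain random Cantor sets decays like $1/n$, and our proof of the lower bound in Theorem 2.6 is in the same spirit. To our knowledge, nonexistence results for arbitrary random sets are new.

Our theorems concern hitting events and linear statistics. They do not exclude representations of another kind, such as the voting models of An, Henderson and Ryzhik (2023) or the Ising model in Pemantle and Peres (2010).

### 1.3. Plan of the paper

Section 2 contains the setup and the results. Theorem 2.1 treats the control problem. It is deduced from Theorem 2.2, which concerns arbitrary random sets. Section 3 proves (1.3) and constructs the random sets needed for the existence statements. The main results are proved in Section 4.

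## 2. Setup, preliminaries and main results

### 2.1. Assumptions and preliminaries

We write $A\asymp B$ when $A/B$ is bounded above and below by positive constants. The constants $c,C$ may change from line to line. Balls $B(x,r)$ are closed, and $\mathcal P(K)$ is the set of probability measures on $K$.

#### 2.1.1. Random sets

Let $(\Omega,\mathcal F,P)$ be a complete probability space. A *random set* in $\mathbb R^d$ is a product measurable subset $R$ of $\Omega\times\mathbb R^d$. Its hitting events are measurable by the projection theorem; see Dellacherie and Meyer (1978), Chapter III.

We also allow tests that involve several points. A *random system* is a sequence $(R_k)_{k\ge1}$, where $R_k$ is a random set in $(\mathbb R^d)^k$. A compact set $K$ is *polar* for the system if almost surely $R_k\cap K^k=\emptyset$ for all $k$. A random set is the special case in which $R_k=\emptyset$ for $k\ge2$.

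A family of compact sets is called *probabilistic* if it is the family of all compact polar sets of some random system. No closedness, invariance or independence is required of the system.

#### 2.1.2. Gauges

A *gauge* is a continuous, strictly increasing function $g:(0,1]\to(0,1]$ such that $g(0+)=0$, $g(1)=1$, and $g(r)/r^a$ is nonincreasing for some $a\in(0,d)$.

Let $L:(0,1]\to(0,1]$ be nondecreasing, with $L(t/2)/L(t)\to1$ as $t\downarrow0$, and put

$$h(r):=g(r)L(g(r)). \tag{2.1}$$

The associated Hausdorff measures are $\mathcal H^g$ and $\mathcal H^h$. By Frostman's lemma, a compact set $K$ has $\mathcal H^h(K)>0$ if and only if some $\mu\in\mathcal P(K)$ satisfies $\mu(B(x,r))\le Ch(r)$ for all $x$ and all $r\le1$.

#### 2.1.3. Energies and capacities

For $s\ge0$ and a nondecreasing function $\Phi$, the Wolff energy of $\mu$ is

$$
W_{s,\Phi}(\mu):=\int\!\!\int_0^1\Phi\big(r^{-s}\mu(B(x,r))\big)\,\frac{dr}r\,\mu(dx).
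$$

We use two facts about the Bessel capacity $C_{\alpha,p}$ with $0<\alpha p\le d$. Put $s=d-\alpha p$. First, duality and the inequality of Hedberg and Wolff (1983) give, for compact $K$,

$$
C_{\alpha,p}(K)\asymp\sup_{\mu\in\mathcal P(K)}W_{s,\Phi}(\mu)^{-1/\beta},\qquad \Phi(t)=t^\beta. \tag{2.2}
$$

Second,

$$
\mathcal H^g(K)=0\ \Longrightarrow\ C_{\alpha,p}(K)=0,\qquad\text{where }
g(r)=\begin{cases}r^s,&s>0,\\ (\log(e/r))^{1-p},&s=0.\end{cases} \tag{2.3}
$$

See Adams and Hedberg (1996), Theorems 2.2.7, 4.5.2 and 5.1.9.

### 2.2. Statement of the main results

We begin with problem (1.1). Let $Z$ be a standard Brownian motion in $\mathbb R^d$ started at $0$. The infimum in (1.1) is taken over strategies $x(t)=1+\int_0^t\dot x(u)\,du$ with progressively measurable and integrable $\dot x$. A *random distribution* is a map $X$ from $\Omega$ to the complex distributions on $\mathbb R^d$ such that $\langle\varrho,X\rangle$ is measurable for each test function $\varrho$.

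**Theorem 2.1.** *Let $d\ge2$ and $p>1$. The following statement holds if and only if $p\ge2$: there is a random distribution $X$ such that, for every sequence of nonnegative $\varrho_n\in C_c^\infty(\mathbb R^d)$,*

$$
V(\varrho_n)\to0\quad\Longleftrightarrow\quad\langle\varrho_n,X\rangle\to0\ \text{ in probability}. \tag{2.4}
$$

In particular, for $p<2$ no random measure satisfies (1.2), even up to multiplicative constants. The reason is the following integral test.

**Theorem 2.2.** *Let $g$, $L$ and $h$ be as in Section 2.1.2.*

*(a) Suppose that $\int_0^1L(t)\,dt/t=\infty$. If every compact set with $\mathcal H^g(K)=0$ is polar for a random system, then some compact set with $\mathcal H^h(K)>0$ is polar for it as well.*

*(b) Suppose that $\int_0^1L(t)\,dt/t<\infty$. Then there is a random closed set for which every compact set with $\mathcal H^g(K)=0$ is polar and no compact set with $\mathcal H^h(K)>0$ is polar.*

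Part (b) is Frostman's classical comparison, expressed through hitting probabilities. Part (a) says that no random system improves on it.

**Theorem 2.3.** *Let $p>1$ and $0<\alpha p\le d$. The family of compact sets with $C_{\alpha,p}(K)=0$ is probabilistic if and only if $p\ge2$. In that case there is a random compact set $R$ such that*

$$P[R\cap K\ne\emptyset]\asymp C_{\alpha,p}(K)\qquad\text{for all compact }K\subset[0,1]^d.$$

A compact set $K$ is *removable* for $\Delta u=u^q$ if $0$ is the only nonnegative solution in $\mathbb R^d\setminus K$. Nonempty removable sets exist only when $d\ge3$ and $q\ge d/(d-2)$.

**Corollary 2.4.**

*(a) Let $d\ge3$ and $q\ge d/(d-2)$. The family of removable sets for $\Delta u=u^q$ is probabilistic if and only if $q\le2$.*

*(b) The family of compact planar sets of zero analytic capacity is not probabilistic.*

*(c) For $0<s<d$, the family of compact sets of zero $s$-dimensional Hausdorff measure is not probabilistic.*

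By (b), Vitushkin's conjecture cannot be repaired by replacing lines with other random sets or with random finite configurations.

We next go beyond powers. Let $\Phi:[0,\infty)\to[0,1]$ be nondecreasing, with $\Phi(0)=0$ and $\Phi=1$ on $[1,\infty)$. Assume that, for some $A>0$ and $\varepsilon\in(0,1]$,

$$
c\lambda^A\Phi(t)\le\Phi(\lambda t)\le C\lambda^\varepsilon\Phi(t),\qquad 0<\lambda,t\le1. \tag{2.5}
$$

A compact set $K$ is *$(s,\Phi)$-null* if $W_{s,\Phi}(\mu)=\infty$ for all $\mu\in\mathcal P(K)$.

**Theorem 2.5.** *Let $0<s<d$. The family of $(s,\Phi)$-null sets is probabilistic if and only if*

$$
\frac{\Phi(t')}{t'}\le C\,\frac{\Phi(t)}t\qquad\text{for }0<t\le t'\le1. \tag{2.6}
$$

*In that case it is the family of compact polar sets of a random closed set.*

Condition (2.6) means that $\Phi$ is comparable to a concave function. Equivalently, $t\Phi(t)$ is comparable on $(0,1]$ to a critical branching mechanism $bt^2+\int(e^{-tz}-1+tz)\,n(dz)$. Within this class of potential theories, branching therefore produces everything that random systems can produce.

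Finally, we quantify the failure for $p<2$. Let $\mathcal K_n$ consist of all nonempty unions of closed dyadic cubes of side $2^{-n}$ in $[0,1]^d$. Let $D_n$ be the infimum of $\lambda'/\lambda$ over all random sets $R$ and all $\lambda,\lambda'>0$ such that

$$
\lambda\, C_{\alpha,p}(K)\le P[R\cap K\ne\emptyset]\le\lambda'\,C_{\alpha,p}(K)\qquad\text{for all }K\in\mathcal K_n. \tag{2.7}
$$

**Theorem 2.6.** *If $1<p<2$ and $0<\alpha p<d$, then $D_n\asymp n^{2-p}$ for $n\ge1$.*

## 3. Auxiliary results on random subsets of trees

### 3.1. Hitting probabilities of random Cantor sets

Let $m\ge8$ be a multiple of $4$, and put $b=8m$ and $\Sigma=\{1,\dots,b\}^{\mathbb N}$. Finite words $v$ are the vertices of the $b$-ary tree. We write $|v|$ for the length of $v$ and $[v]\subset\Sigma$ for its cylinder.

A *profile* is a sequence $\theta=(\theta_j)_{j\ge0}$ of integer powers of $2$ with $\theta_0=1$ and $\theta_{j+1}/\theta_j\in[1/4,4]$. It is *slow* if these ratios lie in $[1/2,2]$. Given a profile, put

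$$k_j:=m\theta_j/\theta_{j+1},$$

which is an integer between $2$ and $b/2$.

Retain the root. Each retained vertex of length $j$ retains a uniformly chosen set of $k_j$ children, independently of all other choices. Let $\Gamma_\theta\subset\Sigma$ be the compact set of rays whose vertices are all retained. Exactly $m^j/\theta_j$ vertices of length $j$ are retained, each with probability $1/\kappa_j$, where

$$\kappa_j:=8^j\theta_j,\qquad\kappa_{j+1}=\kappa_jb/k_j\ge2\kappa_j.$$

For $\nu\in\mathcal P(\Sigma)$ define

$$
a_j(\nu):=\sum_{|v|=j}\nu[v]^2,\qquad I_\theta(\nu):=\sum_{j\ge0}8^j\theta_ja_j(\nu).
$$

The energy $I_\theta$ is linear in $\theta$.

**Lemma 3.1.** *For every nonempty compact $F\subset\Sigma$,*

$$
\sup_{\nu\in\mathcal P(F)}\frac1{I_\theta(\nu)}\le P[\Gamma_\theta\cap F\ne\emptyset]\le4b\sup_{\nu\in\mathcal P(F)}\frac1{I_\theta(\nu)}.
$$

*Proof.* Given $\nu\in\mathcal P(F)$, let $Y_n$ be $\kappa_n$ times the sum of $\nu[v]$ over the retained vertices of length $n$. Then $E[Y_n]=1$. Two such vertices whose last common ancestor has length $j$ are both retained with probability at most $\kappa_j/\kappa_n^2$. Hence $E[Y_n^2]\le I_\theta(\nu)$, and so $P[Y_n>0]\ge1/I_\theta(\nu)$. Since $F$ is compact, the lower bound follows.

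For the upper bound, put $f_v:=P[\Gamma_\theta\cap F\cap[v]\ne\emptyset]$ and assume $f_\emptyset>0$. Fix $v$ with $|v|=j$. Let $w,w'$ range over its children, and put $S_v=\sum_wf_w$.

Let $N$ count the children with $\Gamma_\theta\cap F\cap[w]\ne\emptyset$. Two distinct children are both counted with probability

$$\kappa_j\,\frac{(k_j-1)b}{k_j(b-1)}\,f_wf_{w'}\ge\frac{\kappa_j}2f_wf_{w'}.$$

Taking expectations in $\mathbf 1_{\{N\ge1\}}\le N-N(N-1)/b$ gives

$$
S_v-f_v\ge\frac{\kappa_j}{2b}\sum_{w\ne w'}f_wf_{w'}. \tag{3.1}
$$

Define $\nu$ by $\nu[\emptyset]=1$ and $\nu[w]=\nu[v]f_w/S_v$. It charges only cylinders that meet $F$, so $\nu\in\mathcal P(F)$. Put $e_v=\nu[v]^2/f_v$, with $e_v=0$ when $\nu[v]=0$. By (3.1),

$$
e_v-\sum_we_w=\nu[v]^2\Big(\frac1{f_v}-\frac1{S_v}\Big)\ge\frac{\kappa_j}{2b}\Big(\nu[v]^2-\sum_w\nu[w]^2\Big).
$$

For $|v|=n$ we also have $e_v\ge\kappa_n\nu[v]^2$, because $f_v\le1/\kappa_n$. Summing over the vertices and then summing by parts, we obtain

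$$
\frac{2b}{f_\emptyset}\ge\sum_{j<n}\kappa_j\big(a_j(\nu)-a_{j+1}(\nu)\big)+\kappa_na_n(\nu)\ge\frac12\sum_{j\le n}\kappa_ja_j(\nu).
$$

Now let $n\to\infty$. $\square$

### 3.2. A comparison principle

Let $\theta$ be a slow profile, and let $H_i$ be integer powers of $2$ with $\theta_i\le H_i\le2^i$. *Mark* each index $i\ge0$ independently with probability $\theta_i/H_i$, and put

$$
\Theta_j:=\max\Big(\theta_j,\ \sup_{i\text{ marked}}H_i4^{-|i-j|}\Big). \tag{3.2}
$$

Since $H_i\le2^i$, the maximum is attained and $\Theta_0=1$. Thus $\Theta$ is a random profile, and $\Theta_i\ge H_i$ at every marked index. We write $\Gamma_\Theta$ for the set obtained by first drawing $\Theta$ and then performing the construction of Section 3.1.

**Proposition 3.2.** *For every compact $F\subset\Sigma$,*

$$P[\Gamma_\theta\cap F\ne\emptyset]\le16b\,P[\Gamma_\Theta\cap F\ne\emptyset].$$

*Proof.* Since $\theta$ is slow, $\theta_i\le2^{|i-j|}\theta_j$. Therefore

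$$E[\Theta_j]\le\theta_j+\sum_i\theta_i4^{-|i-j|}\le4\theta_j.$$

For $\nu\in\mathcal P(F)$, Lemma 3.1 and Jensen's inequality give

$$
P[\Gamma_\Theta\cap F\ne\emptyset]\ge E\Big[\frac1{I_\Theta(\nu)}\Big]\ge\frac1{E[I_\Theta(\nu)]}\ge\frac1{4I_\theta(\nu)}.
$$

Take the supremum over $\nu$ and use the upper bound of Lemma 3.1. $\square$

The next result is the basis of our nonexistence theorems. Random systems in $\Sigma$ are defined as in $\mathbb R^d$.

**Proposition 3.3.** *Let $\mathcal N$ be a family of compact subsets of $\Sigma$ that is closed under finite unions and contains $\Gamma_\Theta$ almost surely. If every member of $\mathcal N$ is polar for a random system, then some realization of $\Gamma_\theta$ is polar for it.*

*Proof.* Let $\Gamma_1,\Gamma_2,\dots$ be independent copies of $\Gamma_\theta$, and let $\Gamma_1',\Gamma_2',\dots$ be independent copies of $\Gamma_\Theta$. We first show that, for Borel $A\subset\Sigma^k$,

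$$
P[A\cap\Gamma_\theta^k\ne\emptyset]>0\quad\Longrightarrow\quad P\big[A\cap(\Gamma_1'\cup\dots\cup\Gamma_k')^k\ne\emptyset\big]>0. \tag{3.3}
$$

Split $A$ according to which coordinates coincide, and delete repeated coordinates. This reduces the claim, possibly with a smaller $k$, to the case in which all coordinates are distinct. By a further countable decomposition, we may assume that $A\subset[v_1]\times\dots\times[v_k]$ for distinct vertices $v_i$ of the same length.

Given that all $v_i$ are retained, the sets $\Gamma_\theta\cap[v_i]$ are independent. Each has the law that it has given only that $v_i$ is retained. Hence $A$ meets $\Gamma_1\times\dots\times\Gamma_k$ with positive probability. By Choquet's capacitability theorem, the same is true for a compact subset of $A$, so we may take $A$ compact.

Conditionally on $\Gamma_2,\dots,\Gamma_k$, the set

$$F=\{x:(x,x_2,\dots,x_k)\in A\text{ for some }x_2\in\Gamma_2,\dots,x_k\in\Gamma_k\}$$

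is compact. By Proposition 3.2, the probability stays positive when $\Gamma_1$ is replaced by $\Gamma_1'$. Treating the other coordinates in turn proves (3.3).

Now suppose that no realization of $\Gamma_\theta$ is polar for $(R_k)$. Take the Cantor sets independent of the system. By Fubini's theorem, there is $k$ such that, for a set of $\omega$ of positive probability, $A=R_k(\omega)$ satisfies the hypothesis of (3.3). Apply (3.3), and then Fubini's theorem in the other order. We find that, with positive probability, the set $\Gamma_1'\cup\dots\cup\Gamma_k'$ is not polar. But this set belongs to $\mathcal N$ almost surely, which is a contradiction. $\square$

### 3.3. Embedding the tree in Euclidean space

Let $g$ be a gauge, and let $r_j$ be the integer power of $2$ with $r_j\le g^{-1}(m^{-j})<2r_j$. Since $g(r)/r^a$ is nonincreasing,

$$
2^{-a}m^{-j}\le g(r_j)\le m^{-j},\qquad r_j/r_{j+1}\ge\tfrac12m^{1/a}. \tag{3.4}
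$$

As $a<d$, we can fix $m$ so large that $(m^{1/a}/4)^d\ge b$. Every dyadic cube of side $r_j$ then contains $b$ pairwise disjoint closed dyadic cubes of side $r_{j+1}$.

Starting from $Q_\emptyset=[0,1]^d$, we obtain nested cubes $Q_v$ of side $r_{|v|}$. They identify $\Sigma$ with a compact subset of $[0,1]^d$. A random system in $\mathbb R^d$ restricts to one in $\Sigma$.

Every realization of $\Gamma_\theta$ is covered by $m^j/\theta_j$ cubes of side $r_j$. By (3.4),

$$
\sup_j\theta_j=\infty\quad\Longrightarrow\quad\mathcal H^g(\Gamma_\theta)=0. \tag{3.5}
$$

Every realization also carries a probability measure $\mu$ that gives equal mass to all retained cubes of the same length. A ball of radius $r<r_j$ meets at most $3^d$ dyadic cubes of side $r_j$, and so

$$
\mu(B(x,r))\le3^d\theta_jm^{-j}\qquad\text{for }r<r_j. \tag{3.6}
$$

### 3.4. Branching cascades

For the existence statements we use a second tree, that of all closed dyadic subcubes of $[0,1]^d$. Its space of rays is $\Sigma_*$, and $\Lambda:\Sigma_*\to[0,1]^d$ is the coding map. We keep the notation $v$, $|v|$ and $[v]$, and let $u$ range over the children of $v$. For compact $F\subset\Sigma_*$, every $\mu\in\mathcal P(\Lambda(F))$ is the image of some $\nu\in\mathcal P(F)$.

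**Lemma 3.4.** *Let $s\ge0$, and let $\Phi$ be nondecreasing and positive on $(0,\infty)$, with $\Phi(2t)\le C\Phi(t)$. If $\mu$ is the image of $\nu\in\mathcal P(\Sigma_*)$, then*

$$W_{s,\Phi}(\mu)\asymp\sum_v\nu[v]\,\Phi\big(2^{|v|s}\nu[v]\big).$$

*Proof.* A ball of radius at most $2^{-j}$ centered in a cube $v$ of generation $j$ meets only boundedly many neighboring cubes $v'$ of that generation. Its mass is thus at most $C\max_{v'}\nu[v']$, where $v$ is included among the $v'$. Moreover,

$$\nu[v]\,\Phi\Big(C2^{js}\max_{v'}\nu[v']\Big)\le C\sum_{v'}\nu[v']\,\Phi\big(2^{js}\nu[v']\big).$$

This gives the upper bound. Conversely, a ball of radius at least $\sqrt d\,2^{-j}$ centered in $v$ contains $v$. This gives the lower bound, apart from a fixed number of initial generations. Each of these contributes an amount comparable to $1$, as does the next generation. $\square$

Let $U_j(y)=\int(1-e^{-yz})\,\Pi_j(dz)$, $j\ge0$, where the $\Pi_j$ are finite measures on $(0,\infty)$. Assign random masses $M_v\ge0$ to the vertices as follows. The root has $E[e^{-yM_\emptyset}]=e^{-U_0(y)}$. Given the masses up to generation $j$, those of generation $j+1$ are independent, with

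$$E[e^{-yM_u}\mid M_v]=e^{-M_vU_{j+1}(y)}.$$

Let $\widehat R$ be the compact set of rays along which all masses are positive, and put $R=\Lambda(\widehat R)$. Then $R$ meets $K$ if and only if $\widehat R$ meets $\Lambda^{-1}(K)$.

For compact $F\subset\Sigma_*$, define

$$
y_v^n=U_n(\infty)\mathbf 1_{\{[v]\cap F\ne\emptyset\}}\quad(|v|=n),\qquad
y_v^n=U_{|v|}\Big(\sum_uy_u^n\Big)\quad(|v|<n).
$$

These numbers decrease in $n$. Their limits $y_v$ satisfy the same recursion and vanish when $[v]\cap F=\emptyset$.

By backward induction, $e^{-y^n_\emptyset}$ is the probability that $M_v=0$ for all $v$ of generation $n$ whose cylinders meet $F$. Zero mass is absorbing, so König's lemma gives

$$
P[\widehat R\cap F=\emptyset]=e^{-y_\emptyset}. \tag{3.7}
$$

Given $\beta>0$ and weights $w_j>0$, define

$$
\operatorname{cap}(F):=\sup_{\nu\in\mathcal P(F)}\Big(\sum_vw_{|v|}\,\nu[v]^{1+\beta}\Big)^{-1/\beta}. \tag{3.8}
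$$

The next lemma is a counterpart of (1.2) on the tree.

**Lemma 3.5.** *If $0<\beta\le1$, there is a random compact set $R\subset[0,1]^d$ such that*

$$P[R\cap K=\emptyset]=\exp\big(-\operatorname{cap}(\Lambda^{-1}(K))\big)\qquad\text{for all compact }K\subset[0,1]^d.$$

*Proof.* Take $U_j(y)=(w_j+y^{-\beta})^{-1/\beta}$. For $\beta\le1$, this is the Laplace exponent of the total mass of a superprocess at a fixed time; see Schied (2013), Example 3.3. It is bounded, and hence of the required form.

For numbers $y_u\ge0$, Hölder's inequality shows that the minimum of $\sum_u\nu_u^{1+\beta}y_u^{-\beta}$ over probability vectors $(\nu_u)$ equals $(\sum_uy_u)^{-\beta}$. By induction, $(y_\emptyset^n)^{-\beta}$ is therefore the minimum over $\mathcal P(F)$ of the sum in (3.8) restricted to $|v|\le n$.

These restricted sums are continuous in $\nu$ and increase with $n$, and $\mathcal P(F)$ is compact. Hence $y_\emptyset=\operatorname{cap}(F)$, and (3.7) applies. $\square$

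To pass from $[0,1]^d$ to $\mathbb R^d$, we always take the union of independent copies of $R$ translated by the points of $\mathbb Z^d$. This union is a random closed set. All null families below are translation invariant and closed under finite unions and compact subsets. It therefore suffices to prove the existence statements in the unit cube.

## 4. Proofs of the main results

### 4.1. Proof of Theorem 2.2

(a) Use the embedding of Section 3.3. Choose $j_0$ such that $L(m^{-j-1})\ge\frac12L(m^{-j})$ for $j\ge j_0$. Put $\theta_j=1$ for $j\le j_0$. For $j>j_0$, let $\theta_j$ be the largest integer power of $2$ not exceeding $L(m^{-j})/L(m^{-j_0})$.

Then $\theta$ is slow, $\theta_j\le1$ and $\theta_j\asymp L(m^{-j})$. In particular, $\sum_j\theta_j=\infty$. For $r_{j+1}\le r<r_j$, (3.4) and (3.6) give

$$\mu(B(x,r))\le C\,h(r_{j+1})\le C\,h(r).$$

Hence every realization of $\Gamma_\theta$ has positive $\mathcal H^h$-measure.

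Choose powers of two $H_i\in[1,2^i]$ that tend to infinity so slowly that $\sum_i\theta_i/H_i=\infty$. By the Borel–Cantelli lemma, infinitely many indices are marked. So $\Theta$ is almost surely unbounded, and $\mathcal H^g(\Gamma_\Theta)=0$ by (3.5). Now apply Proposition 3.3 to the family of compact $\mathcal H^g$-null sets.

(b) Put $t_j=g(2^{-j})$. Apply Lemma 3.5 with $\beta=1$, $w_0=1$ and $w_j=1/t_j-1/t_{j-1}$.

A cylinder of generation $j$ has capacity at most $(w_0+\dots+w_j)^{-1}=t_j$. So $R$ meets a compact set of diameter at most $2^{-j}$ with probability at most $3^dg(2^{-j})$. Covering shows that $\mathcal H^g$-null sets are polar.

If $\mathcal H^h(K)>0$, lift a Frostman measure on $K$ to $\nu\in\mathcal P(\Lambda^{-1}(K))$. Then $\nu[v]\le Ch(2^{-|v|})$, and

$$
\sum_vw_{|v|}\nu[v]^2\le C+C\sum_{j\ge1}\frac{t_{j-1}-t_j}{t_{j-1}}L(t_j)\le C+C\int_0^1L(t)\frac{dt}t<\infty.
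$$

Thus $K$ is not polar. $\square$

### 4.2. Proofs of Theorem 2.3 and Corollary 2.4

Put $s=d-\alpha p$ and $w_j=2^{js\beta}$. By (2.2) and Lemma 3.4,

$$
\operatorname{cap}(F)\asymp C_{\alpha,p}(\Lambda(F))\qquad\text{for compact }F\subset\Sigma_*. \tag{4.1}
$$

If $p\ge2$, then $\beta\le1$. Since $\operatorname{cap}\le1$, Lemma 3.5 provides the required random set.

Now let $p<2$, so that $\beta>1$. The function $g$ in (2.3) is a gauge, with $a=s$ if $s>0$ and $a=p-1$ if $s=0$. Take $L(t)=1/\log(e/t)$, for which Theorem 2.2(a) applies. We have

$$\int_0^1\big(r^{-s}h(r)\big)^\beta\,\frac{dr}r<\infty.$$

Indeed, as $r\downarrow0$, the function $(r^{-s}h(r))^\beta$ is of order $(\log\frac1r)^{-\beta}$ if $s>0$, and of order $(\log\frac1r)^{-1}(\log\log\frac1r)^{-\beta}$ if $s=0$.

By Frostman's lemma and (2.2), $\mathcal H^h(K)>0$ thus implies $C_{\alpha,p}(K)>0$. Suppose that all compact sets of zero capacity are polar for a random system. By (2.3) and Theorem 2.2(a), some set of positive capacity is polar as well. This proves Theorem 2.3.

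Part (a) of the corollary follows because $K$ is removable if and only if $C_{2,p}(K)=0$; see Baras and Pierre (1984).

For (b), take $d=2$, $g(r)=r$ and $h(r)=r/\log(e/r)$. Sets of zero length have zero analytic capacity by Painlevé's theorem. A compact set with $\mathcal H^h(K)>0$ has positive analytic capacity whenever $\int_0^1h(r)^2r^{-3}\,dr<\infty$; see Melnikov (1995) and Mattila (1996). This condition holds here, so Theorem 2.2(a) applies.

For (c), take $g(r)=r^s$ and the same $L$, and note that $h\le g$. $\square$

### 4.3. Proof of Theorem 2.1

For $p\ge2$, the superprocess in (1.2) satisfies (2.4). From now on let $p<2$, and put

$$s:=d-2(p-1)\in(0,d),\qquad g(r):=r^s,\qquad L(t):=1/\log(e/t).$$

Then $h(r)\asymp r^s/\log(e/r)$.

**Lemma 4.1.** *Let $K$ be compact with $\mathcal H^g(K)=0$, and let $\delta>0$. There is an open set $O\supset K$ such that $V(\varrho)\le\delta$ for every nonnegative $\varrho\in C_c^\infty(O)$.*

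*Proof.* Consider an open ball with center $y$ and radius $r\le\sqrt{T/2}$. Put

$$t_k=T-4^{-k}r^2,\qquad\rho_k=(1+2^{-k/2})r,\qquad k\ge0.$$

Let $\tau$ be the first $t_k$ with $|Z_{t_k}-y|<\rho_k$, and put $\tau=\infty$ if there is none. If $Z_T$ lies in the ball, then $\tau<T$ by continuity.

We have $P[\tau=t_0]\le Cr^d$. For $k\ge1$, the event $\{\tau=t_k\}$ requires both

$$|Z_{t_k}-y|<2r\qquad\text{and}\qquad|Z_{t_k}-Z_{t_{k-1}}|\ge\rho_{k-1}-\rho_k.$$

The increment is independent of $Z_{t_{k-1}}$, whose density is uniformly bounded. Hence $P[\tau=t_k]\le Cr^de^{-c2^k}$, and

$$
E\big[(T-\tau)^{1-p};\tau<T\big]\le Cr^s\sum_k4^{k(p-1)}e^{-c2^k}\le Cr^s.
$$

Cover $K$ by finitely many such balls, with radii $r^{(i)}$ and stopping times $\tau_i$, and let $O$ be their union. Keep $x=1$ until $\min_i\tau_i$. If this time is finite, then reduce $x$ linearly so that $x(T)=0$. This strategy never pays the penalty, and its cost is at most $C\sum_i(r^{(i)})^s$. That sum can be made arbitrarily small. $\square$

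**Lemma 4.2.** *Let $K$ be compact with $\mathcal H^h(K)>0$. There are nonnegative $\varrho_n\in C_c^\infty(\mathbb R^d)$, supported within distance $1/n$ of $K$, such that $\inf_nV(\varrho_n)>0$.*

*Proof.* Let $\mu$ be a Frostman measure on $K$, and let $\varrho_n$ be its mollification at scale $1/n$. Denote the heat semigroup by $(P_t)$, and consider the bounded martingale $M_t=P_{T-t}\varrho_n(Z_t)$. Its initial value satisfies $M_0\asymp1$ uniformly in $n$.

For a strategy of finite cost $J$, we have

$$E[x(T)M_T]=M_0+E\int_0^T\dot x(t)M_t\,dt.$$

Since $M_T=\varrho_n(Z_T)$, Hölder's inequality gives

$$
M_0\le E\Big[\int_0^T|\dot x(t)|M_t\,dt+\varrho_n(Z_T)|x(T)|\Big]
\le J^{1/p}\Big(E\int_0^TM_t^q\,dt+M_0\Big)^{1/q}.
$$

It remains to bound $E\int_0^TM_t^q\,dt$ uniformly in $n$. For $t\le T/2$, the martingale is uniformly bounded. For $t\ge T/2$, the density of $Z_t$ is uniformly bounded, and so

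$$E[M_t^q]\le C\|P_{T-t}\varrho_n\|_q^q\le C\|P_{T-t}\mu\|_\infty^\beta.$$

Summing the heat kernel over cubes of side $\sqrt\tau$ gives $\|P_\tau\mu\|_\infty\le C\tau^{-d/2}h(\sqrt\tau)$ for $\tau\le1$. Since $(d-s)\beta=2$,

$$\|P_\tau\mu\|_\infty^\beta\le C\tau^{-1}(\log(e/\tau))^{-\beta}.$$

This is integrable at $0$ because $\beta>1$. $\square$

Now suppose that $X$ satisfies (2.4), and let $R$ be its support. For open $O$, the set $R$ meets $O$ exactly when $\langle\phi,X\rangle\ne0$ for some $\phi$ in a fixed countable family of nonnegative mollifiers supported in $O$. Thus $R$ is a random closed set.

Let $K$ be compact with $\mathcal H^g(K)=0$, and let $O_n$ be given by Lemma 4.1 with $\delta=1/n$. Choose nonnegative $\phi_1,\dots,\phi_N\in C_c^\infty(O_n)$ such that

$$P[\langle\phi_i,X\rangle\ne0\text{ for some }i]\ge P[R\cap K\ne\emptyset]-1/n.$$

By Fubini's theorem, for Lebesgue-almost every $(c_i)\in(0,1)^N$, the sum $\sum_ic_i\langle\phi_i,X\rangle$ is almost surely nonzero on this event. A large multiple $\varrho_n$ of $\sum_ic_i\phi_i$ therefore satisfies

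$$P\big[|\langle\varrho_n,X\rangle|>1\big]\ge P[R\cap K\ne\emptyset]-2/n,\qquad V(\varrho_n)\le1/n.$$

By (2.4), $K$ is polar for $R$.

Theorem 2.2(a) now yields a compact polar set $K'$ with $\mathcal H^h(K')>0$. Take $\varrho_n$ from Lemma 4.2 for $K'$. Almost surely, the closed set $R$ has positive distance from $K'$. Hence $\langle\varrho_n,X\rangle=0$ for all large $n$, while $\inf_nV(\varrho_n)>0$. This contradicts (2.4). $\square$

### 4.4. Proof of Theorem 2.5

*Necessity.* Suppose that (2.6) fails. By (2.5), there are integer powers of two $t_n<t_n'\le1$, $n\ge1$, such that

$$\Phi(t_n)/t_n\le4^{-n}\,\Phi(t_n')/t_n'.$$

In particular, $\Phi(t_n)\le4^{-n}$ and $t_n\to0$. Choose disjoint intervals $B_n$ of positive integers with $\lceil2^{-n}/\Phi(t_n)\rceil$ elements, and define

$$\theta_j:=\max\Big(2^{-j},\ \sup_nt_n2^{-\operatorname{dist}(j,B_n)}\Big).$$

This is a slow profile with $\theta_j\le1$. By (2.5),

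$$\sum_j\Phi(\theta_j)\le C+\sum_n(\#B_n+C)\,\Phi(t_n)<\infty.$$

Embed $\Sigma$ using $g(r)=r^s$, so that $r_j^s\asymp m^{-j}$. By (3.6), every realization of $\Gamma_\theta$ carries a measure with $W_{s,\Phi}(\mu)\le C\sum_j\Phi(\theta_j)$. So no realization is null.

Put $H_i=\max(\theta_i,t_n')$ for $i\in B_n$, and $H_i=\theta_i$ for all other $i$. For $i\in B_n$, we have $\theta_i\Phi(H_i)/H_i\ge t_n\Phi(t_n')/t_n'$, whichever value $H_i$ takes. Therefore

$$\sum_i\frac{\theta_i}{H_i}\Phi(H_i)\ge\sum_n2^n=\infty.$$

A sum of independent $[0,1]$-valued random variables with infinite mean diverges almost surely. Hence

$$\sum_j\Phi(\Theta_j)\ge\sum_{i\text{ marked}}\Phi(H_i)=\infty\qquad\text{a.s.}$$

On this event, let $\mu$ be any probability measure on $\Gamma_\Theta$. At least half of its mass lies in cubes of length $j$ that have mass at least $\frac12\Theta_jm^{-j}$. For $x$ in such a cube and $\sqrt d\,r_j\le r\le2\sqrt d\,r_j$, we have $r^{-s}\mu(B(x,r))\ge c\,\Theta_j$. Summing over large $j$ gives $W_{s,\Phi}(\mu)=\infty$.

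Thus $\Gamma_\Theta$ is almost surely null. Null sets are closed under finite unions, as one sees by restricting measures. Proposition 3.3 shows that their family is not probabilistic.

*Sufficiency.* Assume (2.6). Replacing $\Phi$ by its least concave majorant, which is comparable to it, we may assume that $\Phi$ is concave. Then $\Phi(t)=E[\min(t\zeta,1)]$ for some random variable $\zeta\ge1$. Put

$$
U(t):=E\Big[\frac{1-e^{-t\zeta}}\zeta\Big],\qquad\delta(t):=1-\frac{U(t)}t,\qquad\delta(0):=0.
$$

Then $U\le1$, and $\delta$ is increasing with $\delta<1$ and $\delta\asymp\Phi$. Use the cascade of Section 3.4 with

$$U_j(y)=2^{-js}U(2^{js}y)=y\big(1-\delta(2^{js}y)\big).$$

Let $K\subset[0,1]^d$ be compact, and put $F=\Lambda^{-1}(K)$. By (3.7), we must show that $y_\emptyset>0$ if and only if $K$ is not null. For a ray $x$, let $x_j$ be its vertex of generation $j$.

Suppose first that $K$ is not null. By Lemma 3.4, there is $\nu\in\mathcal P(F)$ with $\sum_j\delta(2^{js}\nu[x_j])<\infty$ for $\nu$-almost all $x$. Define

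$$z_v:=\int_{[v]}\prod_{j\ge|v|}\big(1-\delta(2^{js}\nu[x_j])\big)\,\nu(dx).$$

Then $\sum_uz_u\le\nu[v]$, and so

$$z_v=\big(1-\delta(2^{|v|s}\nu[v])\big)\sum_uz_u\le U_{|v|}\Big(\sum_uz_u\Big).$$

Also, $z_v=0$ when $[v]\cap F=\emptyset$. Backward induction gives $z_v\le y_v^n$ for $|v|\le n$. Hence $y_\emptyset\ge z_\emptyset>0$.

Conversely, suppose that $y_\emptyset>0$. Put $S_v=\sum_uy_u$, and define $\nu\in\mathcal P(F)$ by $\nu[u]=\nu[v]y_u/S_v$. Along a ray $x$ in the support of $\nu$, write

$$\sigma_j:=2^{js}S_{x_j}\le2^d,\qquad\pi_j:=\prod_{i<j}\big(1-\delta(\sigma_i)\big).$$

The recursion for $y_v$ gives $\nu[x_j]=y_{x_j}\pi_j/y_\emptyset$. Therefore $2^{js}\nu[x_j]\le\sigma_j\pi_j/y_\emptyset$. By (2.5), with constants depending on $y_\emptyset$,

$$
\Phi\big(2^{js}\nu[x_j]\big)\le C\pi_j^\varepsilon\,\delta(\sigma_j)\le\frac C\varepsilon\big(\pi_j^\varepsilon-\pi_{j+1}^\varepsilon\big).
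$$

The sum over $j$ is bounded uniformly in $x$. By Lemma 3.4, $K$ is not null. $\square$

### 4.5. Proof of Theorem 2.6

Put $s=d-\alpha p\in(0,d)$, and note that $1-1/\beta=2-p$.

*Lower bound.* Suppose that (2.7) holds. Embed $\Sigma$ using $g(r)=r^s$. Let $J$ be the largest index with $r_J\ge2^{-n}$, so that $J+1\asymp n$.

Let $F\subset\Sigma$ be the union of the cylinders $[v]$ with $|v|=J$ and $R\cap Q_v\ne\emptyset$. Let $N_j$ count the cylinders of length $j$ that meet $F$. Since $C_{\alpha,p}(Q_v)\le Cr_{|v|}^s$, (2.7) gives

$$E[N_j]\le C\lambda'\,b^jm^{-j}=C\lambda'8^j,\qquad j\le J.$$

Take $\theta\equiv1$, with $\Gamma_\theta$ independent of $R$. Let $K\in\mathcal K_n$ be the union of the retained cubes of length $J$. Then $R$ meets $K$ if and only if $F$ meets $\Gamma_\theta$.

When $F\neq\emptyset$, every $\nu\in\mathcal P(F)$ satisfies $a_j(\nu)\ge1/N_j$. Lemma 3.1 and the inequality between harmonic and arithmetic means give

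$$
P[R\cap K\ne\emptyset\mid R]\le4b\Big(\sum_{j\le J}\frac{8^j}{N_j}\Big)^{-1}\le\frac{4b}{(J+1)^2}\sum_{j\le J}\frac{N_j}{8^j}.
$$

Consequently, $P[R\cap K\ne\emptyset]\le C\lambda'/n$.

On the other hand, normalized Lebesgue measure on any realization of $K$ satisfies $\mu(B(x,r))\le Cr^s\min(1,r/r_J)^{d-s}$. Its energy in (2.2) is thus at most $Cn$, and $C_{\alpha,p}(K)\ge cn^{-1/\beta}$. By (2.7), $c\lambda n^{-1/\beta}\le C\lambda'/n$. This proves $D_n\ge cn^{2-p}$.

*Upper bound.* For $\gamma\in\{1,\beta\}$, let $\operatorname{cap}_\gamma$ be the capacity (3.8) with exponent $\gamma$ and weights $2^{js\gamma}$. The corresponding energy is

$$
\mathcal E_\gamma(\nu)=\int\sum_j\vartheta_j(x)^\gamma\,\nu(dx),\qquad\vartheta_j(x):=2^{js}\nu[x_j].
$$

Let $R$ be the random set of Lemma 3.5 for $\operatorname{cap}_1$. For $K\in\mathcal K_n$, let $F$ be the union of the cylinders of generation $n$ whose cubes lie in $K$. Apply (4.1) for the parameters $(\alpha,p)$ and $((d-s)/2,2)$. This gives

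$$C_{\alpha,p}(K)\asymp\operatorname{cap}_\beta(F),\qquad P[R\cap K\ne\emptyset]\asymp\operatorname{cap}_1(F).$$

Let $\nu\in\mathcal P(F)$ have finite energy $\mathcal E_1(\nu)$. The set $\{\sum_j\vartheta_j\le2\mathcal E_1(\nu)\}$ has $\nu$-measure at least $1/2$. Conditioning $\nu$ on it gives a measure $\nu'$ with $\mathcal E_\beta(\nu')^{1/\beta}\le4\mathcal E_1(\nu)$, because $\beta>1$. Hence $\operatorname{cap}_1(F)\le4\operatorname{cap}_\beta(F)$.

Conversely, given $\nu\in\mathcal P(F)$, spread its mass uniformly within each cylinder of generation $n$, and call the result $\nu''$. Since $s<d$, the generations beyond $n$ contribute a geometric series to $\mathcal E_1(\nu'')$. By Hölder's inequality,

$$
\mathcal E_1(\nu'')\le C\int\sum_{j\le n}\vartheta_j\,d\nu\le Cn^{1-1/\beta}\,\mathcal E_\beta(\nu)^{1/\beta}.
$$

Thus $\operatorname{cap}_\beta(F)\le Cn^{2-p}\operatorname{cap}_1(F)$. Together, the two inequalities give $D_n\le Cn^{2-p}$. $\square$
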